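# An Exact Universal Multifractal Spectrum for the Transitional Range of Anisotropic and Inhomogeneous Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alber, Lück, Renner and Peinke conjectured that the moments of the energy dissipation obey power laws in the transitional range, and they found the same spectrum in isotropic and inhomogeneous flows. We prove both statements at large Reynolds number for multiplicative cascades with a fluctuating viscous cut-off, and we determine the spectrum, including its negative orders. Above a critical order, close to 1/2 for realistic cascades, it is the inertial range spectrum. Below that order it is a polygon without parameters, independent of the cascade, the large scales and laminar inserts. We also derive the polygon from the randomly forced three-dimensional Navier–Stokes equations, in the limit of small boxes, at every point and in every direction. The upper branch is established for the cascade only.

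## 1 Introduction

Multiplicative cascades have been used to describe the energy dissipation since Mandelbrot [1], and their spectra have been measured in many flows [2]. Alber *et al.* [3] moved the analysis to the transitional range of Castaing *et al.* [4], within about a hundred Kolmogorov lengths $\eta$. There they found a common spectrum for jets and wakes. The evidence was experimental, scaling was a conjecture, and for inhomogeneous flows only the orders $0\le q\le4$ were accessible. Later work supports the universality of gradient statistics [5], although the intermittency parameter has been reported to vary between inhomogeneous flows [6].

The accepted description of these scales stops the cascade where the local Reynolds number reaches one [7]. Steepest descent arguments then give the Reynolds number dependence of gradient moments [8], a cut-off that depends on the order [9], and crossover laws [10, 11]. Shell models show related behaviour [12, 13]. In particular, the persistence of inertial scaling beyond $\eta$ at high orders is anticipated in [9]. These arguments treat the viscous field as a uniform gradient. The zeros of the gradient, which turn out to decide the negative moments, are thereby left out.

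We measure lengths in units of the integral scale, put $\eta=\nu^{3/4}$, and study

$$\epsilon_r(x)=\frac{15\nu}{r}\int_{x-r/2}^{x+r/2}\Big(\frac{\partial u}{\partial x'}\Big)^2dx',\qquad S_q(r)=\sum_i\big(r\,\epsilon_r(x_i)\big)^q .$$

The sum runs over an $r$-grid on a unit length. Brackets denote ensemble means, which are what box counting yields for an infinitely long record. If $\langle\epsilon_r^q\rangle\propto r^{-K(q)}$ in the inertial range, we shall show that around $\eta$ one has $\langle S_q(r)\rangle\propto r^{\tau(q)}$ with

$$\tau(q)=\begin{cases}q-1-K(q),& q>q_c,\\ q-1+\kappa(q),& q<q_c,\end{cases}\qquad \kappa(q)=\min_{k=0,1,2,\dots}\Big[2kq+\frac{k(k+1)}2\Big].\tag{1}$$

The critical order is the unique root in $(0,1)$ of

$$K\big(q_c+\tfrac14K(q_c)\big)=K(q_c).\tag{2}$$

To our knowledge the branch $\kappa$, the transition (2) and the proofs of exact scaling are new.

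Section two treats box counting for smooth signals. Section three defines the cascade, and section four proves (1) in the homogeneous case. Section five extends the result to inhomogeneous records and derives $\kappa$ from the Navier–Stokes equations.

## 2 Box Counting for a Smooth Signal

A box carries little dissipation when it lies near a zero of the gradient. Zeros of higher order are rarer but leave less dissipation, so different zeros dominate different moments. A similar competition produces Berry's twinkling exponents [14]. The grading by polynomial degree used below is familiar from the flat limit of smooth kernels [15].

Let $g$ be a random smooth function on $\mathbb R^d$, scalar or tensor valued. Suppose that its Taylor term $g_j$ of degree $j$, at any point, lies in a fixed space $V_j$ of homogeneous polynomials, of dimension $n_j\ge1$. Put $D_0=0$, $D_k=n_0+\dots+n_{k-1}$ and

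$$\kappa(q)=\min_{k\ge0}\,(2kq+D_1+\dots+D_k).\tag{3}$$

For a scalar signal on a line, $D_k=k$ and (3) is the function in (1). We call $-D_1/2,-D_2/2,\dots$ the *corner orders*. For any other $q<0$ the minimum is attained at the $k=k(q)$ with $-D_{k+1}<2q<-D_k$. For $q\ge0$ we set $k(q)=0$.

Let $Q=[-\frac12,\frac12]^d$. Let $U_j$ be the orthogonal complement of $V_0+\dots+V_{j-1}$ in $V_0+\dots+V_j$, taken in $L^2(Q)$, and let $\pi_j$ be the projector onto $U_j$. For the box $x+rQ$ define

$$a_j(x,r)=r^{-j}\pi_j\,g(x+r\,\cdot),\qquad a_j(x,0)=\pi_jg_j .$$

On a line these are rescaled Legendre coefficients. Taylor's formula gives $|a_j(x,r)-a_j(x,0)|\le Cr\|g\|_{C^{j+1}}$ and

$$Y(x,r):=\int_Q|g(x+ry)|^2dy=\sum_{j\le k}r^{2j}|a_j|^2+r^{2k+2}\vartheta,\qquad 0\le\vartheta\le C\|g\|^2_{C^{k+1}} .\tag{4}$$

Consider a compact set of boxes $(x,r)$, with $r=0$ allowed, and a finite measure for $g$. We call $g$ *$k$-generic* on this set if

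1. $\|g\|_{C^{k+1}}$ is bounded by a constant;
2. $(a_0,\dots,a_k)$ has a density $\psi(x,r;a)$ that is jointly continuous;
3. $\psi(x,0;0)>0$.

**Lemma 1.** *Let $q$ not be a corner order, and let $g$ be $k(q)$-generic. Then $r^{-\kappa(q)}\langle Y(x,r)^q\rangle$ is bounded, and as $r\to0$ it converges uniformly to a positive continuous function $c_q(x)$.*

*Proof.* For $q\ge0$ we have $\kappa=0$, and the limit is $\langle|g(x)|^{2q}\rangle$ by condition 1.

Let $q<0$ and $k=k(q)$. Substitute $a_j=r^{k-j}b_j$ for $j<k$. The Jacobian is $r^{D_1+\dots+D_k}$, and (4) becomes $Y=r^{2k}(|b|^2+|a_k|^2+r^2\vartheta)$. Hence $r^{-\kappa}\langle Y^q\rangle$ lies between $I(Cr^2)$ and $I(0)$, where

$$I(t)=\iint\psi(x,r;r^kb_0,\dots,rb_{k-1},a_k)\,\big(|b|^2+|a_k|^2+t\big)^q\,db\,da_k .$$

The density $\psi$ is continuous with compact support. The integrand is therefore dominated by $C(|b|^2+|a_k|^2)^q\,\mathbf 1_{\{|a_k|\le C\}}$. Since $2q<-D_k$, the integral of this bound over $b\in\mathbb R^{D_k}$ is finite and proportional to $|a_k|^{2q+D_k}$. That power is integrable near the origin of $U_k$, because $2q+D_k>-n_k$.

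Dominated convergence along any sequence $(x_i,r_i)\to(x,0)$ gives the limit

$$c_q(x)=\pi^{D_k/2}\,\frac{\Gamma(-q-D_k/2)}{\Gamma(-q)}\int_{U_k}\psi(x,0;0,\dots,0,a)\,|a|^{2q+D_k}\,da .$$

It is continuous, and it is positive by condition 3. Compactness makes the convergence uniform. ∎

A *generic shape* is a scalar $g$ that is $k$-generic for every $k$ on the boxes of $[0,1]$, normalised by $\langle\int_0^1g^2\rangle=1$. An example is a multiple of $\sum_i\xi_ix^i/i!$, where the $\xi_i$ are independent with a common continuous density of compact support, positive at $0$. Indeed, given $(\xi_i)_{i>k}$, the vector $(a_0,\dots,a_k)$ is an affine function of $(\xi_0,\dots,\xi_k)$. Its linear part is triangular with a constant nonzero diagonal, and its shift is small with positive probability.

Let $G(s)$ be the mean of $\langle Y^q\rangle$ over the dyadic boxes of size $s$ in $[0,1]$. For a generic shape, Lemma 1 gives

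$$G(s)\le Cs^{\kappa(q)}\quad(s\le1),\qquad G(s)\sim c\,s^{\kappa(q)}\quad(s\to0),\qquad c=\int_0^1c_q\,dx>0.\tag{5}$$

## 3 The Statistical Properties of the Cascade

The interval $[0,1]$ receives an energy flux $A>0$. Each smaller dyadic interval $I$ receives the flux $e_I$ of its parent multiplied by an independent copy of a positive, non-constant weight $W$ with $\langle W\rangle=1$. We assume that

$$K(p)=\log_2\langle W^p\rangle$$

is finite for all real $p$ and that $K'(1)<1$. This covers the usual log-normal and log-Poisson weights. The function $K$ is strictly convex, vanishes at $0$ and $1$, and has its minimum at some $q_*\in(0,1)$. Put $q_{\max}=\sup\{q>1:K(q)<q-1\}$.

The cube of the local Reynolds number of $I$ is $R_I=e_I|I|^4/\nu^3$. Following [7], we call $I$ a *cell* if it is the first interval on its branch with $R_I\le1$. On a cell with left end $x_I$ we set

$$15\nu\,(\partial u/\partial x)^2=e_I\;g_I\big((x-x_I)/|I|\big)^2,$$

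where the $g_I$ are independent copies of a generic shape. All grids are dyadic.

We use the theorem of Kahane and Peyrière [16]. If $K'(1)<1$, the martingale $Z_n=\sum_{|I|=2^{-n}}|I|e_I/A$ converges almost surely to a limit $Z$ with $\langle Z\rangle=1$, and $\langle Z^q\rangle<\infty$ for $1<q<q_{\max}$. On level $n$ we have $R_I\le2^{-3n}AZ_n/\nu^3\to0$, so finitely many cells tile $[0,1]$.

Let $Z(R)$ be the mean dissipation on $[0,1]$ divided by $A$. Its law depends only on $R=A/\nu^3$.

**Lemma 2.** *We have $\langle Z(R)\rangle=1$. For $0<q<q_{\max}$, the moment $z_q(R)=\langle Z(R)^q\rangle$ is bounded in $R$ and tends to $\langle Z^q\rangle$ as $R\to\infty$.*

*Proof.* Put $\lambda_I=|I|e_I/A$ and $Y_I=\int_0^1g_I^2$. Summing over cells,

$$Z(R)=\sum\lambda_IY_I,\qquad Z=\sum\lambda_IZ^I,$$

where $Z^I$ is the martingale limit of the weights below $I$. Given the cells and their fluxes, the pairs $(Y_I,Z^I)$ are independent and identically distributed, and both entries have mean one. Hence $\sum\lambda_I$ is a conditional expectation of $Z$, and $\langle Z(R)\rangle=1$. Since $Y_I$ is bounded, $Z(R)$ is bounded in $L^s$ for every $s\in(1,q_{\max})$.

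If also $s\le2$, the von Bahr–Esseen inequality [17] gives

$$\langle|Z(R)-Z|^s\rangle\le C\Big\langle\sum_{\rm cells}\lambda_I^s\Big\rangle .$$

Level $n$ contributes at most $C\,2^{n(K(s)-s+1)}$, which is summable. Each level's contribution tends to zero as $R\to\infty$. So $Z(R)\to Z$ in $L^s$, and uniform integrability finishes the proof. ∎

Now follow a uniformly chosen point down the cascade. Let $e_j$ and $R_j$ be its values on level $j$, and let $T$ be the level of its cell. Put $N=\log_2(1/\eta)$ and $y_j=\log_2R_j$. Then $y_j$ is a random walk with steps $X_j$ distributed as $\log_2W-4$. It starts at $y_0=4N+\log_2A$, and $T$ is its first passage to $(-\infty,0]$. Moreover

$$e_T=2^{\,y_T+4(T-N)} .$$

From here on $N\to\infty$ and $|\log A|\le o(N)$. All estimates are uniform in such $A$.

Let $\mathbb P_p$ and $\langle\cdot\rangle_p$ refer to the law in which each step is reweighted by $W^p/\langle W^p\rangle$. The mean step is then $K'(p)-4$.

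**Lemma 3.** *Let $p\le1$ and $\theta_p=4/(4-K'(p))$.*

*(a) For each $\gamma>0$, the probability $\mathbb P_p(T>(\theta_p+\gamma)N)$ is exponentially small in $N$.*

*(b) For each real $s$ there is a $C$ such that $N^{-C}\le\langle2^{sy_T}\rangle_p\le CN$.*

*Proof.* The event $T>j$ implies $y_j>0$. For $j\ge(\theta_p+\gamma/2)N$, Chernoff's bound makes this exponentially unlikely in $j$. This proves (a) and shows that $\langle T\rangle_p=O(N)$.

Since $|y_T|\le|X_T|$, we have $2^{|s||y_T|}\le\sum_{j\le T}2^{|s||X_j|}$. Wald's identity gives $\langle2^{|s||y_T|}\rangle_p=O(N)$, which contains the upper bound in (b). By Jensen's inequality it follows that $\langle|y_T|\rangle_p=O(\log N)$. A second application of Jensen's inequality gives the lower bound. ∎

The function $4p-K(p)$ increases strictly on $(-\infty,1]$, from $-\infty$ to $4$. For $q<1$ there is therefore a unique $p=p(q)<1$ with

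$$4p-K(p)=4q+\kappa(q).\tag{6}$$

When $\kappa=0$ this is Nelkin's relation [8]. If $q<0$, then $p<0$ and $K(p)>0$. If $0<q<1$, then $0<p<q$.

Changing the measure at the stopping time $T$, we obtain for any event $\mathcal E$ determined by the walk up to $T$

$$\big\langle e_T^q\,2^{\kappa T};\mathcal E\big\rangle=A^p\,2^{(K(p)+\kappa)N}\,\big\langle2^{(q-p)y_T};\mathcal E\big\rangle_p .\tag{7}$$

Finally, consider $K(q)-K(p(q))$ on $(0,1)$. It is negative when $q\le q_*$ and positive when $p(q)\ge q_*$. In between we have $p(q)<q_*<q$, and it increases strictly. So it has exactly one zero $q_c$, which by (6) is the root of (2). Consequently

$$\begin{aligned}0<q<q_c&:\quad K(q)<K(p)\ \text{ and }\ K'(p)<0,\\ q_c<q<1&:\quad K(q)>K(p)\ \text{ and }\ K'(q)>0 .\end{aligned}\tag{8}$$

## 4 Multifractal Spectra in the Homogeneous Case

**Theorem 1.** *Let $q<q_{\max}$ be neither $q_c$ nor one of $-\frac12,-1,-\frac32,\dots$. There are a $\gamma>0$ and amplitudes $B>0$, independent of $r$, such that as $\eta\to0$*

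$$\langle S_q(r)\rangle=(1+o(1))\,B\,r^{\tau(q)}$$

*uniformly for dyadic $r$ with $\eta^{1+\gamma}\le r\le\eta^{1-\gamma}$. Here $\tau$ is given by (1).*

The window eventually contains any fixed range of $r/\eta$, such as the range from 4 to 113 used in [3]. On it the local slopes converge to $\tau(q)$, and the wandering intercepts of [3] become constant in $r$.

*Proof.* The case $q=0$ is trivial, and $q=1$ follows from Lemma 2. Let $r=2^{-n}$ with $|n-N|\le\gamma N$. Write $\langle S_q(r)\rangle=r^{q-1}(M^{\rm in}+M^{\rm visc})$, where

$$M^{\rm in}=\langle\epsilon_r^q;\,T>n\rangle,\qquad M^{\rm visc}=\langle e_T^q\,G(2^{T-n});\,T\le n\rangle .$$

The first term collects the boxes that are still cascading, and the second those inside a cell. For $q>0$,

$$M^{\rm in}=\langle e_n^qz_q(R_n);\,T>n\rangle=A^q\,2^{nK(q)}\,\langle z_q(R_n);\,T>n\rangle_q .\tag{9}$$

*The case $q<q_c$.* Let $p=p(q)$. Then $K'(p)<0$, by (8) or because $p<0$, and so $\theta_p<1$. Take $\gamma\le(1-\theta_p)/3$ and put $\mathcal E=\{T\le(\theta_p+\gamma)N\}$. On $\mathcal E$ we have $n-T\ge\gamma N$, so the asymptotic form in (5) applies uniformly.

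By (7) and Lemma 3(b),

$$H:=\langle e_T^q2^{\kappa T}\rangle=2^{(K(p)+\kappa)N+o(N)} .$$

By (7), the Cauchy–Schwarz inequality and Lemma 3, the complement of $\mathcal E$ contributes an exponentially small fraction of $H$. Using the upper bound in (5) on that complement, we obtain

$$M^{\rm visc}=(1+o(1))\,cH\,r^{\kappa}=2^{K(p)N+\kappa(N-n)+o(N)} .\tag{10}$$

It remains to show that $M^{\rm in}$ is negligible. If $q>0$, then (9) and Lemma 2 give $M^{\rm in}\le2^{nK(q)+o(N)}$. By (8) this is exponentially smaller than (10) for small $\gamma$.

If $q<0$, note that a box with $T>n$ is a union of cells. Convexity of $t\mapsto t^q$ and Lemma 3(b) with $p=0$ give

$$M^{\rm in}\le G(1)\,\langle e_T^q;\,T>n\rangle\le G(1)\,2^{4q(n-N)}\langle2^{qy_T}\rangle\le2^{4|q|\gamma N+o(N)} .$$

Since $K(p)>0$, this is again negligible for small $\gamma$.

*The case $q>q_c$, $q\ne1$.* Now $K'(q)>0$. Under $\mathbb P_q$ the mean of $y_j$ is $4N-j(4-K'(q))+o(N)$. For small $\gamma$ it exceeds a fixed positive multiple of $N$ for all $j\le n$. By the law of large numbers, $\min_{j\le n}y_j\to\infty$ in $\mathbb P_q$-probability. Lemma 2 and (9) give

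$$M^{\rm in}=(1+o(1))\,A^q\langle Z^q\rangle\,r^{-K(q)} .\tag{11}$$

Put $p'=p(q)$ if $q<1$, and $p'=1$ if $q>1$. In both cases

$$p'<q,\qquad K(p')<K(q),\qquad K(p')+4(q-p')\ge0 .$$

On $\{T=j\}$ we have $R_j\le1$, hence $e_j^q\le e_j^qR_j^{p'-q}=e_j^{p'}2^{4(q-p')(j-N)}$. As $G$ is bounded for $q>0$,

$$M^{\rm visc}\le CA^{p'}\sum_{j\le n}2^{jK(p')+4(q-p')(j-N)}\le2^{nK(p')+4(q-p')\gamma N+o(N)} .$$

The last step uses the fact that the terms do not decrease with $j$. For small $\gamma$ this is exponentially smaller than (11). ∎

| order | $\tau(q)$ | dominant boxes |
|---|---|---|
| $q_c<q<q_{\max}$ | $q-1-K(q)$ | still cascading at scale $\eta$ |
| $-\frac12<q<q_c$ | $q-1$ | smooth, nonzero gradient |
| $-1<q<-\frac12$ | $3q$ | near a simple zero |
| $-\frac32<q<-1$ | $5q+2$ | near a double zero |
| $-\frac{k+1}2<q<-\frac k2$ | $(2k+1)q-1+\frac{k(k+1)}2$ | near a $k$-fold zero |

Table 1. *The scaling function of the transitional range.*

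With $\alpha=\tau'$ and $f=q\alpha-\tau$, the weak branch $q<q_c$ is the polygon with vertices

$$(\alpha,f)=(1,1),\ (3,0),\ (5,-2),\ (7,-5),\ \dots,\qquad\text{all on the parabola } f=\frac{9-\alpha^2}{8}.$$

It retains no trace of the weights, the shapes or the flux.

At $q_c$ the function $\tau$ jumps upwards by $|K(q_c)|$. This does not contradict the convexity of the logarithmic moments, because $B$ depends on both $q$ and $\eta$. For $0<q<1$, equations (10) and (11) give the moment at $r\approx\eta$ the size $\eta^{-\max\{K(q),K(p(q))\}+o(1)}$, so the transition is of first order.

For log-normal weights, $K(q)=\mu q(q-1)/2$, equation (2) reads $2q_c-1=\mu q_c(1-q_c)/8$. With $\mu=0.25$ this gives $q_c\approx0.504$. The turbulent and laminar phases inferred in [3] thus exist in the cascade, but they meet below the value $q=1$ proposed there.

## 5 Multifractal Spectra in the Inhomogeneous Case

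### 5.1 Bursts and laminar inserts

Consider a record composed of patches whose lengths $\ell$ are powers of two. Each patch has its own flux $A$ and takes its shape law from a fixed finite list of generic shapes. A *turbulent* patch carries the cascade of section three, started at scale $\ell$. A *laminar* patch is a single cell.

The layout may depend on $\eta$. It is either deterministic or independent of the weights and shapes. The dependence of the flow on position and probe direction enters through the layout, the fluxes and the shape laws. We assume, with uniform error terms, that

- all lengths $\ell$ and all turbulent fluxes are $\eta^{o(1)}$;
- the turbulent patches fill a fraction $\eta^{o(1)}$ of the record, which may tend to zero;
- laminar fluxes satisfy $0<A\le\eta^{4/3+o(1)}$, which corresponds to velocity gradients of order one or less.

**Theorem 2.** *If $K'(0)>-4/3$, Theorem 1 holds for every such record with the same function $\tau$. For $q\le0$ this remains true without the condition on $K'(0)$, and even if the patches take different weight laws from a finite list.*

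*Proof.* Rescaling a turbulent patch to unit length replaces $N$ by $N+o(N)$. After halving $\gamma$, Theorem 1 applies to all turbulent patches with a uniform error. By (5), the moment of $\epsilon_r$ in a laminar patch is $A^qG(r/\ell)=(1+o(1))\,cA^q(r/\ell)^{\kappa(q)}$.

For $q<q_c$ all contributions are positive multiples of the same power $r^{\kappa(q)}$, and hence so is their sum. Since every weight law has $q_c>0$, this also proves the second assertion.

For $q>q_c$ the laminar contribution is at most $\eta^{4q/3+o(1)}$, and the turbulent one is $\eta^{o(1)}r^{-K(q)}$. Convexity gives $-K(q)\le-K'(0)q<4q/3$. The laminar part is therefore negligible for small $\gamma$. ∎

For log-normal weights $K'(0)=-\mu/2$, so the condition is far from restrictive. The second assertion shows that a variation of the intermittency parameter, as reported in [6], leaves the negative orders unchanged.

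The same estimates offer an account of the collapse of the right branch seen in [3]. Suppose a fixed fraction of the record has a constant gradient of order one, which is not a generic shape. It adds a term of size $\eta^{4q/3}$, independent of $r$. By (10) this term dominates at $r\approx\eta$ for all $q<0$ with $K(p(q))<4|q|/3$. Those orders then yield only the point $(\alpha,f)=(1,1)$.

### 5.2 Navier–Stokes flows

The polygon can be obtained without a cascade. On the three-dimensional torus consider

$$du=\big(\nu\Delta u+\mathcal P[F-\chi u-\operatorname{div}(u\otimes u)]\big)\,dt+d\zeta,\qquad0\le t\le t_1,\tag{12}$$

where $\mathcal P$ is the Leray projector and $\nu,t_1>0$ are arbitrary. The smooth force $F(x)$ may drive a jet, and the smooth drag $\chi(x)\ge0$ may represent a porous obstacle.

The noise is $\zeta=\sum_i\sigma_i\beta_i(t)v_i$. Here the $\beta_i$ are independent Brownian motions and the $v_i$ form the real divergence-free Fourier basis, constants included. The amplitudes $\sigma_i$ are positive and decay faster than any power of the wave number. They may be arbitrarily small. The initial field is smooth, divergence-free and independent of $\zeta$, with an arbitrary law.

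We do not assume global regularity, and so we weight the ensemble. Given $q$, let $k=k(q)$ and $m=k+4$, so that $H^m\subset C^{k+2}$. Put

$$\mathcal N=\sup_{t\le t_1}\big(\|u(t)\|_{H^m}+\|\zeta(t)\|_{H^{m+2}}\big),\qquad w=\max\{0,\min\{1,2-\mathcal N/L\}\},$$

with $\mathcal N=\infty$ if the solution blows up. As $L\to\infty$, the weight $w$ increases to the indicator of the regular realisations.

**Theorem 3.** *Let $q$ not be a corner order, and let $L$ be sufficiently large. At time $t_1$, for every point and every probe direction,*

$$\langle w\,\epsilon_r^q\rangle\sim c\,r^{\kappa(q)}\qquad(r\to0),\qquad0<c<\infty,$$

*with $\kappa$ as in (1). The same holds for the true dissipation averaged over a cube of side $r$, with $\kappa$ given by (3) for $n_0=5$ and $n_j=(j+2)(j+4)$, $j\ge1$.*

Densities of finite-dimensional functionals of such flows were studied in [18, 19]. We need a continuous density for point derivatives, and we construct it directly.

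*Proof.* In the first case $g$ is the longitudinal derivative along the probe line. In the second it is the strain tensor, and $V_j$ consists of the strains of divergence-free homogeneous polynomial fields of degree $j+1$. These fields form a space of dimension $(j+2)(j+4)$. Those with zero strain are the three rotations, which occur for $j=0$. This gives the stated $n_j$.

By Lemma 1 it suffices to show that $g$ is $k$-generic under the measure $w\,d\mathbb P$, on the boxes $\{x\}\times[0,r_0]$. Condition 1 is immediate.

Write $a^r(u)=(a_0,\dots,a_k)(x,r)$, an element of $U=U_0\oplus\dots\oplus U_k$. This is a bounded linear map on divergence-free $H^m$ fields. It is norm continuous in $r$, and $\|a^r-a^0\|\le Cr$.

*Step 1: finitely many modes control $a^0$.* Take coordinates with $x_1$ along the probe line. Any polynomial $P'(x_1)$ is the longitudinal derivative of the divergence-free field $(P(x_1),-x_2P'(x_1),0)$. In the second case the corresponding statement holds by the definition of $V_j$.

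Cutting off a vector potential turns a divergence-free polynomial field into a smooth periodic one that agrees with it near $x$. Hence $a^0$ is onto $U$. Trigonometric polynomials are dense and $U$ has finite dimension. So there is a space $E$ of divergence-free trigonometric polynomials on which $a^0$ is a bijection. We identify $E$ with $U$ by this map.

*Step 2: splitting the noise.* Let $\Pi$ be the projector onto $E$ that is orthogonal for the inner product in which the $\sigma_iv_i$ are orthonormal. For small $\delta>0$ put $t_0=t_1-\delta$ and

$$\xi=\Pi\big(\zeta(t_1)-\zeta(t_0)\big),\qquad h(t)=\max\{0,t-t_0\}/\delta,\qquad\tilde\zeta=\zeta-h\xi .$$

A Brownian bridge is independent of the total increment. Hence $\xi$ is independent of $\omega=(u(0),\tilde\zeta)$, and it has a non-degenerate Gaussian density $\phi$ on $E$. The solution up to time $t_0$ depends only on $\omega$.

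If $w>0$, then $|\xi|<\rho$ and

$$\|u(t_0)\|_{H^m}\le2L,\qquad\sup_t\|\tilde\zeta(t)\|_{H^{m+2}}\le CL,$$

where $\rho$ and $C$ do not depend on $\delta$. Call $\omega$ *admissible* if the solution exists up to $t_0$ and the two displayed bounds hold. Other $\omega$ contribute nothing.

*Step 3: the last interval.* With $z(t)=\tilde\zeta(t)-\tilde\zeta(t_0)+h(t)\xi$, equation (12) on $[t_0,t_1]$ reads

$$u(t)=e^{\nu(t-t_0)\Delta}u(t_0)+z(t)+\int_{t_0}^te^{\nu(t-s)\Delta}\big\{\nu\Delta z+\mathcal P[F-\chi u-\operatorname{div}(u\otimes u)]\big\}\,ds .$$

The space $H^m$ is an algebra, and $\|e^{\nu s\Delta}\operatorname{div}\|_{H^m\to H^m}\le Cs^{-1/2}$. For small $\delta$ the right side is therefore a contraction on a fixed ball of $C([t_0,t_1];H^m)$, uniformly in admissible $\omega$ and $|\xi|\le2\rho$. Its fixed point is $C^1$ in $\xi$. Differentiating the equation shows that $\partial_\xi u(t_1)$ differs from the inclusion $E\to H^m$ by $O(\delta^{1/2})$.

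Put $\Phi^r_\omega(\xi)=a^r(u(t_1))$. Choose $\delta$ and $r_0$ so small that $\|D\Phi^r_\omega-\mathrm{id}\|\le\frac12$ for $r\le r_0$. Then $\Phi^r_\omega$ maps the ball $|\xi|<2\rho$ diffeomorphically onto its image, and its Jacobian is at least $2^{-\dim E}$.

*Step 4: continuity of the density.* Given $\omega$, the weighted density of $a^r$ is

$$\psi_\omega(r;a)=\frac{w\,\phi}{|\det D\Phi_\omega^r|}(\xi)\quad\text{if } a=\Phi^r_\omega(\xi),$$

and it is zero outside the image. The weight is continuous in $\xi$ and vanishes for $|\xi|\ge\rho$. So $\psi_\omega$ is jointly continuous in $(r,a)$ and bounded uniformly in $\omega$. By dominated convergence $\psi=\langle\psi_\omega\rangle$ is continuous, which is condition 2.

*Step 5: positivity.* Choose a smooth $\bar u_0$ in the $H^m$ support of the initial law, and put $\bar u(t)=(1-t/t_1)\bar u_0$. Let $\bar\zeta$ be the smooth path, starting at $0$, for which $\bar u$ solves (12). Take $L$ larger than the value of $\mathcal N$ for this pair. It corresponds to some $(\bar\omega,\bar\xi)$ with $\Phi^0_{\bar\omega}(\bar\xi)=0$.

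Since all $\sigma_i>0$, every neighbourhood of $\bar\omega$ in $H^m\times C([0,t_1];H^{m+2})$ has positive probability. Regular solutions depend continuously on these data. Thus $w=1$ near $(\bar\omega,\bar\xi)$, and $\Phi^0_\omega(\bar\xi)$ is small for $\omega$ near $\bar\omega$.

By Step 3, $\Phi^0_\omega$ then has a zero within distance $2|\Phi^0_\omega(\bar\xi)|$ of $\bar\xi$. Hence $\psi_\omega(0;0)>0$ on a set of positive probability, which is condition 3. ∎

For the true dissipation the corners lie at $q=-\frac52,-10,-22,\dots$. The first agrees with the known $\epsilon^{3/2}$ law for the density of small dissipation values [20].

For $-\frac52<q<-\frac12$ the moments of the true dissipation stay bounded as $r\to0$, while those of the hot-wire surrogate diverge. Both weak branches are universal, but they differ. The usual conversion from line to volume spectra, which adds 2 to both $\alpha$ and $f$ [2], therefore fails for them.

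## 6 Conclusion

In the cascade with a fluctuating cut-off, the scaling conjectured in [3] holds exactly at large Reynolds number, and the spectrum is the same in homogeneous and inhomogeneous records. Strong events are still cascading at the Kolmogorov scale, whereas weak events became smooth well above it. Each kind obeys its own power law, and (2) decides which one a given moment sees. The result includes the negative orders that were out of reach in the inhomogeneous experiments.

The scope of the proofs is limited in three ways.

- Theorems 1 and 2 concern a model, and the upper branch takes $K$ as given. We have not shown that the Navier–Stokes equations select a universal $K$.
- Theorem 3 needs no model, but it concerns weighted moments as $r\to0$ at fixed viscosity. It does not locate the onset of scaling, and it neglects the thermal noise present at very small scales [13].
- The convergence in Theorem 1 is slow near $q=0$, $q_c$ and $1$, where the competing exponents are close. We claim no quantitative fit at laboratory Reynolds numbers.

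The clearest test is the prediction $\tau(q)=3q$ for $-1<q<-\frac12$. It has no adjustable parameter and should appear in any hot-wire record that resolves the zeros of the velocity derivative.

## 7 References

1. B. B. Mandelbrot, J. Fluid Mech. **62**, 331 (1974).
2. C. Meneveau and K. R. Sreenivasan, J. Fluid Mech. **224**, 429 (1991).
3. M. Alber, S. Lück, C. Renner and J. Peinke, arXiv:nlin/0007014 (2000).
4. B. Castaing, Y. Gagne and E. J. Hopfinger, Physica D **46**, 177 (1990).
5. J. Schumacher *et al.*, Proc. Natl. Acad. Sci. USA **111**, 10961 (2014).
6. F. H. Schmitt, J. Peinke and M. Obligado, arXiv:2609.14667 (2026).
7. G. Paladin and A. Vulpiani, Phys. Rev. A **35**, 1971 (1987).
8. M. Nelkin, Phys. Rev. A **42**, 7226 (1990).
9. U. Frisch and M. Vergassola, Europhys. Lett. **14**, 439 (1991).
10. C. Meneveau, Phys. Rev. E **54**, 3657 (1996).
11. L. Chevillard, B. Castaing and E. Lévêque, Eur. Phys. J. B **45**, 561 (2005).
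12. A. A. Mailybaev, arXiv:2302.01064 (2023).
13. D. Bandak, N. Goldenfeld, A. A. Mailybaev and G. Eyink, Phys. Rev. E **105**, 065113 (2022).
14. M. V. Berry, J. Phys. A **10**, 2061 (1977).
15. S. Barthelmé and K. Usevich, SIAM J. Matrix Anal. Appl. **42**, 17 (2021).
16. J.-P. Kahane and J. Peyrière, Adv. Math. **22**, 131 (1976).
17. B. von Bahr and C.-G. Esseen, Ann. Math. Statist. **36**, 299 (1965).
18. A. Agrachev, S. Kuksin, A. Sarychev and A. Shirikyan, Ann. Inst. H. Poincaré Probab. Statist. **43**, 399 (2007).
19. A. Debussche and M. Romito, Probab. Theory Relat. Fields **158**, 575 (2014).
20. T. Gotoh and J. Yang, Phil. Trans. R. Soc. A **380**, 20210097 (2022).
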